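\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\nR}{\mathbb R}
\newcommand{\nZ}{\mathbb Z}
\newcommand{\nT}{\mathbb T}

\title[Higher-Order Regularity for Euler-Voigt]{A Short Proof of the Higher-Order Global Regularity of the Three-Dimensional Euler-Voigt Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Larios and Titi that the three-dimensional Euler-Voigt equations have unique global solutions in $H^m$, $m\geq1$, whose norms grow at most algebraically. All values of $m$ are treated at once, using one Cauchy-Schwarz estimate and the conservation of energy. The growth exponent, which was exponential in $m$, is reduced to $2(m-1)$. The same argument propagates spatial analyticity, with radius at least of order $(1+|t|)^{-2}$. We also recover the Gevrey class inequality of Larios and Titi without Galerkin approximation.
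\end{abstract}

\maketitle

\section{Introduction}\label{sec:Int}

A basic difficulty in the analysis and computation of three-dimensional turbulent flows is the transfer of energy to ever smaller scales. The Voigt regularization slows this transfer without adding dissipation. Applied to the Euler equations of an ideal incompressible fluid, it gives the Euler-Voigt system
\begin{subequations}\label{EV}
\begin{align}
(I-\alpha^2\triangle)\partial_tu+(u\cdot\nabla)u+\nabla q&=0,\\
\nabla\cdot u&=0,\\
u(0)&=u^{in}.
\end{align}
\end{subequations}
Here $u$ is the velocity, $q$ is the pressure, and $\alpha>0$ is a fixed length. We work with mean-zero fields on the torus $\nT^3=\nR^3/\nZ^3$.

Cao, Lunasin and Titi \cite{CLT} solved \eqref{EV} globally for $H^1$ data by regarding it as an ordinary differential equation with a conserved norm. The main theorem of Larios and Titi \cite[Theorem 3.1]{LT} states that, for divergence-free data in $H^m$, $m\geq1$, there is a unique solution in $C^1(\nR,H^m)$, and that its $H^m$ norm is at most $C(\alpha,\|u^{in}\|_{H^m})(1+|t|)^{p(m)}$, where
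\begin{equation}\label{pm}
p(1)=1,\qquad p(2)=2,\qquad p(m)=5(3/2)^{m-3}-1\quad\text{for } m\geq3.
\end{equation}
Their proof constructs solutions by a Lipschitz estimate in $H^m$, or alternatively by Galerkin approximation. It then uses separate energy estimates in $H^2$ and $H^3$, followed by an induction on $m$ in which the terms of a Leibniz expansion are divided into three cases. The later treatments known to us also raise the regularity in stages. Berselli and Bisconti \cite{BB} reprove the case $m=1$ and refer to bootstrapping for the rest, and Zheligovsky \cite[Section 4]{Z} outlines an incremental argument for fractional regularizations.

Persistence of analyticity is proved in \cite[Theorem 4.1]{LT} by a further argument, based on an estimate of Levermore and Oliver \cite{LO}. The resulting lower bound for the radius of analyticity decays faster than exponentially. An algebraic lower bound was obtained in \cite[Theorem 2]{Z} through a nonlinear transformation of the Fourier coefficients.

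In the present paper we make no higher-order energy estimate in proving the $H^m$ theorem. We split the solution at a wave number $K$. The modes below $K$ are controlled by the conserved energy. The modes above $K$ move with speed $O(K^{-1/2})$, because the vector field gains half a derivative. Hence a norm whose weight begins to grow only at wave number $K$ stays bounded for a time of order $K^{1/2}$, and to reach time $T$ it suffices to take $K$ of order $T^2$. There is no induction or division into cases, and no use of Leibniz expansions, commutators, Galerkin approximation, or the Sobolev, Agmon, interpolation and Gr\"onwall inequalities. Since the shape of the weight hardly matters, analytic data are covered as well.

The ingredients have the following origins. The ODE formulation is from \cite{CLT}. The gain of half a derivative is the classical product law $H^1\cdot H^1\subset H^{1/2}$. This gain, and a splitting into low and high modes, have been used to study the attractor of the viscous Voigt model \cite{KT,KLT}. Weights with a threshold chosen according to the final time come from the upside-down $I$-method \cite{CKSTT,S}. Selberg and Tesfahun \cite{ST} introduced the analogous choice for the radius of analyticity, and Wang \cite{W} treats the related Benjamin-Bona-Mahony equation. Those methods prove and iterate an almost conservation law. Our observation is that, for \eqref{EV}, a single triangle inequality takes its place.

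The paper is arranged as follows. Section \ref{sec:Pre} contains the notation and the bilinear estimate. In Section \ref{sec:HReg} we prove the main theorem, with $2(m-1)$ in place of $p(m)$. Section \ref{sec:Gev}, which is not needed for that proof, deals with analytic data.

\section{Preliminaries}\label{sec:Pre}

We write mean-zero fields as $u=\sum_k\hat u_ke^{ik\cdot x}$. The indices $j,k,l$ always range over $2\pi\nZ^3\setminus\{0\}$. Let $V$ be the Hilbert space of real, mean-zero, divergence-free fields in $H^1(\nT^3)$, with the energy norm
\[
\|u\|_V^2:=\|u\|_{L^2}^2+\alpha^2\|\nabla u\|_{L^2}^2=\sum_k(1+\alpha^2|k|^2)|\hat u_k|^2 .
\]
Let $A=-\triangle$, and let $P_\sigma$ be the Leray-Helmholtz projection, which acts on the $k$-th Fourier coefficient as the orthogonal projection $\Pi_k$ onto $k^\perp$. For $u,v\in V$ put
\[
B(u,v):=P_\sigma((u\cdot\nabla)v),\qquad N(u,v):=-(I+\alpha^2A)^{-1}B(u,v).
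\]
These are real, mean-zero, divergence-free distributions. Since $j\cdot\hat u_j=0$,
\begin{equation}\label{Nhat}
\widehat{N(u,v)}_k=\frac{-i}{1+\alpha^2|k|^2}\,\Pi_k\sum_{j+l=k}(k\cdot\hat u_j)\,\hat v_l .
\end{equation}

By a \emph{weight} we mean a non-decreasing function $w:[0,\infty)\to[1,\infty)$ such that $w(a+b)\leq w(a)w(b)$ for all $a,b\geq0$. The examples we need are $w(\rho)=(1+\rho)^re^{\sigma\rho}$ with $r,\sigma\geq0$. Let $V_w$ be the Hilbert space of those $u\in V$ for which
\[
\|u\|_w^2:=\sum_kw(|k|)^2(1+\alpha^2|k|^2)|\hat u_k|^2<\infty .
\]
Thus $\|u\|_V\leq\|u\|_w$, with equality when $w\equiv1$. We denote by $Q_K$ the projection onto the modes $|k|>K$. Note that $Q_1=I$.

\begin{lemma}\label{lem:N}
There is an absolute constant $c$ such that, for every weight $w$, every $K\geq1$ and all $u,v\in V_w$,
\[
\|Q_KN(u,v)\|_w\leq c\,\alpha^{-3}K^{-1/2}\|u\|_w\|v\|_w .
\]
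In particular, $N:V_w\times V_w\to V_w$ is a bounded bilinear map.
\end{lemma}

\begin{proof}
If $j+l=k$ and $|j|\leq|l|$, then $|l|\geq|k|/2$. By symmetry in $j,l$ and comparison of sums with integrals over $\nR^3$,
\[
\sum_{j+l=k}\frac1{|j|^2|l|^2}\leq\frac8{|k|^2}\sum_{|j|\leq|k|}\frac1{|j|^2}+2\sum_{|j|>|k|}\frac1{|j|^4}\leq\frac{c^2}{|k|}.
\]
Put $a_j=w(|j|)|j||\hat u_j|$ and $b_l=w(|l|)|l||\hat v_l|$. Since $w(|j+l|)\leq w(|j|)w(|l|)$, formula \eqref{Nhat} and the Cauchy-Schwarz inequality give
\[
w(|k|)^2(1+\alpha^2|k|^2)\big|\widehat{N(u,v)}_k\big|^2
\leq\frac1{\alpha^2}\Big(\sum_{j+l=k}\frac{a_jb_l}{|j||l|}\Big)^2
\leq\frac{c^2}{\alpha^2|k|}\sum_{j+l=k}a_j^2b_l^2 .
\]
Now sum over $|k|>K$, and use $\|a\|_{\ell^2}\leq\alpha^{-1}\|u\|_w$ and $\|b\|_{\ell^2}\leq\alpha^{-1}\|v\|_w$.
\end{proof}

We use the same notion of solution as \cite{CLT,LT}.

\begin{definition}
A solution of \eqref{EV} on an interval $J\ni0$ is a function $u\in C^1(J,V)$ such that $u(0)=u^{in}$ and $(I+\alpha^2A)\frac{du}{dt}+B(u,u)=0$ in the dual space $V'$.
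\end{definition}

As $I+\alpha^2A:V\to V'$ is an isomorphism, this is equivalent to
\begin{equation}\label{ODE}
\frac{du}{dt}=N(u,u),\qquad u(0)=u^{in}.
\end{equation}
The only result we quote is the Picard-Lindel\"of theorem, in the following form. \emph{If $N$ is a bounded bilinear map from $Z\times Z$ to a Banach space $Z$, and $u^{in}\in Z$, then \eqref{ODE} has a maximal $Z$-valued $C^1$ solution on an open interval. Every other such solution is a restriction of it, and its norm is unbounded near any finite endpoint of the interval.}

\section{$H^m$ Regularity}\label{sec:HReg}

We now show that the solution retains the Sobolev regularity of its initial data for all positive and negative times.

\begin{theorem}\label{thm:reg}
Let $m\geq1$ be real and let $u^{in}\in H^m(\nT^3)\cap V$. Then \eqref{EV} has a unique solution $u$ on $\nR$. It belongs to $C^1(\nR,H^m(\nT^3)\cap V)$, and
\[
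\|u(t)\|_{H^m}\leq C(m,\alpha,\|u^{in}\|_{H^m})\,(1+|t|)^{2(m-1)}\qquad\text{for all }t\in\nR.
\]
\end{theorem}

This contains \cite[Theorem 3.1]{LT}. Indeed, $2(m-1)\leq p(m)$ is clear from \eqref{pm} for $m=1,2$, and for $m\geq3$ we have $p(m)\geq4+5(m-3)\log\frac32\geq2(m-1)$.

\begin{proof}
There are three steps.

\smallskip
\noindent\textbf{1.} \emph{The solution in $V$.} By Lemma \ref{lem:N} with $w\equiv1$, problem \eqref{ODE} has a unique maximal solution $u$ in $V$. For a trigonometric polynomial $v\in V$,
\[
(N(v,v),v)_V=-\int_{\nT^3}((v\cdot\nabla)v)\cdot v\,dx=-\frac12\int_{\nT^3}\nabla\cdot(|v|^2v)\,dx=0,
\]
and by continuity $(N(v,v),v)_V=0$ for every $v\in V$. Hence
\begin{equation}\label{energy}
\|u(t)\|_V=\|u^{in}\|_V,
\end{equation}
and $u$ exists on all of $\nR$.

\smallskip
\noindent\textbf{2.} \emph{A bound for a dilated weight.} Let $w$ be any weight with $u^{in}\in V_w$, and let $T\geq0$. Set
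\begin{equation}\label{MK}
M:=w(1)\|u^{in}\|_w,\qquad K:=(1+9c\,\alpha^{-3}MT)^2,\qquad w_K(\rho):=w(\rho/K).
\end{equation}
We claim that
\begin{equation}\label{claim}
u\in C^1([-T,T],V_{w_K})\quad\text{and}\quad\|u(t)\|_{w_K}\leq3M\ \text{ for }|t|\leq T.
\end{equation}
We may assume $M>0$, since otherwise $u\equiv0$. The function $w_K$ is a weight and $w_K\leq w$, so $\|u^{in}\|_{w_K}\leq M$. Thus \eqref{ODE} has a maximal solution in $V_{w_K}$, on an interval $J$ say, and by uniqueness in $V$ it agrees with $u$ there.

Suppose that $t\in J\cap[-T,T]$ and that $\|u\|_{w_K}\leq3M$ between times $0$ and $t$. Write
\[
u(t)=(I-Q_K)u(t)+Q_Ku^{in}+\int_0^tQ_KN(u(s),u(s))\,ds .
\]
For the first term we use \eqref{energy} and the fact that $w_K(|k|)\leq w(1)$ when $|k|\leq K$. For the last we use Lemma \ref{lem:N}, whose constant does not depend on the weight. This gives
\[
\|u(t)\|_{w_K}\leq w(1)\|u^{in}\|_V+\|u^{in}\|_{w_K}+c\,\alpha^{-3}K^{-1/2}\,T\,(3M)^2<3M,
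\]
because the first two terms are each at most $M$, and the third is less than $M$ by the choice of $K$. By continuity, $\|u\|_{w_K}$ never reaches $3M$ on $J\cap[-T,T]$. Therefore $J$ has no endpoint in $[-T,T]$, and \eqref{claim} follows.

\smallskip
\noindent\textbf{3.} \emph{Conclusion.} Take $w(\rho)=(1+\rho)^{m-1}$. Then $w_K\leq w\leq K^{m-1}w_K$, so $V_{w_K}=V_w=H^m\cap V$ with equivalent norms. As $T$ is arbitrary, \eqref{claim} shows that $u\in C^1(\nR,H^m\cap V)$. With $T=|t|$ it gives
\[
\|u(t)\|_w\leq3MK^{m-1}=3M\,(1+9c\,\alpha^{-3}M|t|)^{2(m-1)},\qquad M=2^{m-1}\|u^{in}\|_w .
\]
This is the asserted bound, since $\|\cdot\|_w$ and $\|\cdot\|_{H^m}$ are equivalent with constants depending only on $m$ and $\alpha$.
\end{proof}

\section{Gevrey Class Regularity (Spatial Analyticity)}\label{sec:Gev}

For $r,\tau\geq0$ and $u\in V$ we write
\[
\|u\|_{r,\tau}^2:=\|A^{r/2}e^{\tau A^{1/2}}u\|_V^2=\sum_k(1+\alpha^2|k|^2)|k|^{2r}e^{2\tau|k|}|\hat u_k|^2 .
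\]
This is finite exactly when $u$ lies in the Gevrey class $\mathcal D(A^{(r+1)/2}e^{\tau A^{1/2}})$. For $\tau>0$, such a field is real analytic with radius of analyticity at least $\tau$. Persistence of analyticity requires only a different choice of weight in \eqref{claim}.

\begin{theorem}\label{thm:radius}
Let $r\geq0$, $\sigma>0$, and let $u^{in}\in V$ satisfy $\|u^{in}\|_{r,\sigma}<\infty$. Define $M$ by \eqref{MK} with $w(\rho)=(1+\rho)^re^{\sigma\rho}$, and put $K(t)=(1+9c\,\alpha^{-3}M|t|)^2$. Then the solution of \eqref{EV} satisfies
\[
\|u(t)\|_{r,\sigma/K(t)}\leq3MK(t)^r\qquad\text{for all }t\in\nR .
\]
In particular, $u(t)$ is analytic with radius at least $\sigma(1+9c\,\alpha^{-3}M|t|)^{-2}$.
\end{theorem}

\begin{proof}
Apply \eqref{claim} with $T=|t|$, and note that $\rho^re^{\sigma\rho/K}\leq K^rw_K(\rho)$.
\end{proof}

For large $|t|$ this radius is greater than the one in \cite[Theorem 4.1]{LT}. The inequality stated there has constants of a different form, however, so for completeness we prove it too.

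\begin{theorem}\label{thm:gev}
Let $r>5/2$. There are constants $c_1,c_2>0$, depending only on $r$, with the following property. Let $\sigma\geq0$, let $u^{in}\in V$ satisfy $\|u^{in}\|_{r,\sigma}<\infty$, and let $u$ be the solution of \eqref{EV}. Let $\kappa$ be a continuous function with $\|A^{r/2}u(t)\|_{L^2}\leq\kappa(|t|)$ for all $t$. Put
\begin{align*}
h(t)&:=\Big(1+\|u^{in}\|_{r,\sigma}^2+2c_1\int_0^{|t|}\kappa^3(\xi)\,d\xi\Big)^{1/2},\\
\tau(t)&:=\sigma\exp\Big(-c_2\int_0^{|t|}h(\xi)\,d\xi\Big).
\end{align*}
Then, for all $t\in\nR$,
\begin{equation}\label{gevbound}
\|u(t)\|_{r,\tau(t)}^2\leq\|u^{in}\|_{r,\sigma}^2+2c_1\int_0^{|t|}\kappa^3(\xi)\,d\xi .
\end{equation}
\end{theorem}

For integers $r>3$, Theorem \ref{thm:reg} allows $\kappa(\xi)=C(r,\alpha,\|u^{in}\|_{H^r})(1+\xi)^{p(r)}$, which is the statement in \cite{LT}. The functions $h$ and $\tau$ and the final continuity argument are taken from that paper. The estimate \eqref{Sbound} below is a version of the one in \cite{LO}, and we derive it by a standard symmetrization, used also in \cite{Z}. By truncating the multiplier rather than the equation, we avoid Galerkin approximation and compactness.

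\begin{proof}
Since $-u(-t)$ is the solution with data $-u^{in}$, we may assume $t\geq0$. Fix $n\geq1$, put $[k]:=\min(|k|,n)$ and $W(\rho):=\rho^{2r}e^{2\tau(t)\rho}$, and let
\[
X:=\sum_k(1+\alpha^2|k|^2)W([k])|\hat u_k|^2,\qquad Y:=\sum_k[k]W([k])|\hat u_k|^2 .
\]
As $[k]$ takes finitely many values and $u\in C^1(\nR,V)$, the function $X$ is $C^1$ on $[0,\infty)$. By \eqref{Nhat} and $\dot\tau\leq0$ we have $\dot X\leq2\dot\tau Y+|S|$, where
\begin{align*}
S&:=2\sum_{j+k+l=0}W([k])(k\cdot\hat u_j)(\hat u_k\cdot\hat u_l)\\
&\phantom{:}=\sum_{j+k+l=0}\big(W([k])-W([l])\big)(k\cdot\hat u_j)(\hat u_k\cdot\hat u_l).
\end{align*}
The sums converge absolutely because $u(t)\in H^2$ by Theorem \ref{thm:reg}. The second form follows by exchanging $k$ and $l$, since $k\cdot\hat u_j=-l\cdot\hat u_j$.

Consider a nonzero term of the last sum. Then $\min(|k|,|l|)<n$, and therefore $|k\cdot\hat u_j|\leq\min([k],[l])|\hat u_j|$. Let $x\leq y\leq z$ be the numbers $[j],[k],[l]$ in increasing order. They satisfy the triangle inequalities, and $x<n$. Since $W'$ is increasing,
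\[
\big|W([k])-W([l])\big|\min([k],[l])\leq W'(z)\,[j]\min([k],[l])\leq xzW'(z).
\]
Using $e^s\leq1+se^s$ for $s\geq0$, and then $z\leq2y$ and $2z\leq x+y+z$, we find
\begin{align*}
xzW'(z)=2xz^{2r}(r+\tau z)e^{2\tau z}
&\leq2rxz^{2r}+(4r+2)\tau xz^{2r+1}e^{2\tau z}\\
&\leq C_r\big(x(yz)^r+\tau x(yz)^{r+1/2}e^{\tau(x+y+z)}\big).
\end{align*}
At the cost of a factor $3$, we may relabel so that $j$ is the shortest of the three vectors. Then $x=|j|<n$. For fixed $j$, the Cauchy-Schwarz inequality in the sum over $k+l=-j$ gives
\[
|S|\leq3C_r\Big(\kappa^2\sum_{|j|<n}|j||\hat u_j|+\tau Y\sum_{|j|<n}|j|e^{\tau|j|}|\hat u_j|\Big).
\]
Since $\sum_j|j|^{2-2r}<\infty$, a second application of that inequality yields
\begin{equation}\label{Sbound}
|S|\leq2c_1\kappa^3+2c_2\tau X^{1/2}Y,
\end{equation}
with $c_1,c_2$ depending only on $r$. This estimate is valid for any value of $\tau\geq0$, so it may be used to fix the constants in the statement. As $\dot\tau=-c_2h\tau$, we obtain
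\[
\dot X\leq2c_1\kappa^3+2c_2\tau\,(X^{1/2}-h)\,Y .
\]
Now $X(0)\leq\|u^{in}\|_{r,\sigma}^2=h(0)^2-1$. On any interval $[0,t]$ where $X\leq h^2$, integration gives the stronger bound $X\leq h^2-1$. By continuity, $X\leq h^2-1$ for all $t\geq0$. Letting $n\to\infty$, we obtain \eqref{gevbound} by monotone convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} L. C. Berselli and L. Bisconti, \emph{Some results on the well-posedness of Euler-Voigt and Navier-Stokes-Voigt models}, arXiv:1101.0230.

\bibitem{CLT} Y. Cao, E. M. Lunasin and E. S. Titi, \emph{Global well-posedness of the three-dimensional viscous and inviscid simplified Bardina turbulence models}, Commun. Math. Sci. \textbf{4} (2006), 823--848.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Polynomial upper bounds for the orbital instability of the 1D cubic NLS below the energy norm}, Discrete Contin. Dyn. Syst. \textbf{9} (2003), 31--54.

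\bibitem{KLT} V. K. Kalantarov, B. Levant and E. S. Titi, \emph{Gevrey regularity of the global attractor of the 3D Navier-Stokes-Voight equations}, arXiv:0709.3328.

\bibitem{KT} V. K. Kalantarov and E. S. Titi, \emph{Global attractors and determining modes for the 3D Navier-Stokes-Voight equations}, arXiv:0705.3972.

\bibitem{LT} A. Larios and E. S. Titi, \emph{On the higher-order global regularity of the inviscid Voigt-regularization of three-dimensional hydrodynamic models}, Discrete Contin. Dyn. Syst. Ser. B \textbf{14} (2010), 603--627; arXiv:0910.3354.

\bibitem{LO} C. D. Levermore and M. Oliver, \emph{Analyticity of solutions for a generalized Euler equation}, J. Differential Equations \textbf{133} (1997), 321--339.

\bibitem{ST} S. Selberg and A. Tesfahun, \emph{On the radius of spatial analyticity for the 1d Dirac-Klein-Gordon equations}, arXiv:1412.4525.

\bibitem{S} V. Sohinger, \emph{Bounds on the growth of high Sobolev norms of solutions to nonlinear Schr\"odinger equations on $\mathbb R$}, arXiv:1003.5707.

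\bibitem{W} M. Wang, \emph{Improved lower bounds of analytic radius for the Benjamin-Bona-Mahony equation}, arXiv:2203.10438.

\bibitem{Z} V. Zheligovsky, \emph{A priori bounds for Gevrey-Sobolev norms of space-periodic three-dimensional solutions to equations of hydrodynamic type}, arXiv:1001.4237.

\end{thebibliography}

\end{document}
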